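\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rt}{rt}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{The \v{C}ern\'y Conjecture for One-Cluster Automata\\
       via the Cayley--Hamilton Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Zhu's theorem that one-cluster automata satisfy the
\v{C}ern\'y conjecture.  Suppose that a letter $a$ of a synchronizing
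$n$-state automaton has exactly one cycle $C$, of length $m$, and that every
state enters $C$ within $\ell$ applications of $a$.  We show that each
nonempty proper subset $S$ of $C$ has more than $\abs S$ preimages in $C$
under some word $wa^\ell$ with $\abs w\le n$, and deduce that the reset
threshold is at most
\[
  (m-1)(n-1)+m\ell\le(n-1)^2.
\]
The central step is to read off one coefficient in the Cayley--Hamilton
identity for a one-parameter perturbation of the matrix of $a$.  The argument
allows $\ell=0$, so it also proves Dubuc's theorem on circular automata.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{reset word} of a complete deterministic finite automaton $A$ is a word
that sends every state to the same state.  When one exists, $A$ is
\emph{synchronizing}, and the length of a shortest one is the \emph{reset
threshold} $\rt(A)$.  \v{C}ern\'y found $n$-state automata with
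$\rt(A)=(n-1)^2$~\cite{Cerny}, and the conjecture named after him says that
no larger value occurs.  For surveys, see~\cite{Volkov,Szykula}.

The automaton is \emph{one-cluster} if the action of some letter $a$ has just
one cycle, and \emph{circular} if that cycle passes through all states.  The
circular case of the conjecture was settled by Pin for prime
$n$~\cite{Pin} and by Dubuc for all $n$~\cite{Dubuc}.  For one-cluster
automata, quadratic bounds were obtained by B\'eal, Berlinkov, and
Perrin~\cite{BBP} and by Carpi and D'Alessandro~\cite{CD}, and Steinberg
reached $(n-1)^2$ for cycles of prime length~\cite{SteinbergPrime}.
Kisielewicz, Kowalski, and Szyku\l a reduced the general one-cluster case to a
conjecture on extending subsets of the cycle~\cite[Conjecture~1]{KKS}.
Zhu~\cite{Zhu} recently proved that conjecture when some state lies off the
cycle.  Together with Dubuc's theorem, this gave
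\[
  \rt(A)\le(m-1)(n-1)+m\ell\le(n-1)^2,
\]
where $m$ is the length of the cycle and $\ell$ is the largest distance from
a state to the cycle along $a$.

Zhu's proof, the only one we know of, runs an induction along a filtration of
row spaces.  It needs two length estimates for generators of these spaces and
a cancellation identity called annular descent.  That identity is obtained by
expanding products of matrices in spectral projectors, controlling the
nilpotent positions by a dimension count, and summing symmetric functions of
roots of unity.

This paper proves the same extension theorem and the same reset bound without
those tools and without appeal to Dubuc's theorem.  Let $T$ be the matrix of
$a$, and let $G$ be the sum of the matrices of the other letters.  The
characteristic polynomial of $T$ is the binomial $X^n-X^{n-m}$.  Consequently,
to lowest order in $x$, the Cayley--Hamilton identity for $T+xG$ equates a sum
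over words of length $n$ with a sum over words of length $n-m$.  Prepending
$a^m$ turns the second sum into a part of the first.  The remaining terms add
up to zero and are not all zero, so one of them is positive.  That term is
the extending word.

Several ideas come from earlier work.  Centered characteristic vectors and
the ascending-chain argument are used as in Kari~\cite{Kari} and
Steinberg~\cite{SteinbergAveraging,SteinbergPrime}.  Grading words by the
number of letters other than $a$, and looking for a vanishing sum with
positive coefficients, is the strategy of Dubuc and of Zhu; Zhu also reports
its use in an unpublished outline by Costa and Steinberg for one off-cycle
state.  Weighted sums of letter matrices are familiar from the averaging and
Markov-chain methods~\cite{SteinbergAveraging,BS}.  The first extension step
is Steinberg's, and the final length count is Zhu's.  What is new is the
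derivation of the vanishing sum from the characteristic polynomial, and the
observation that one such sum suffices.

Section~\ref{sec:preliminaries} sets up notation and states the two theorems.
Section~\ref{sec:identity} contains the two linear-algebraic facts we need,
and Section~\ref{sec:extension} proves the extension theorem.
Sections~\ref{sec:singleton} and~\ref{sec:reset} derive the reset bound, and
Section~\ref{sec:remarks} compares the cancellation with the earlier ones.
Nothing beyond elementary linear algebra is assumed.

\section{Notation and the main results}\label{sec:preliminaries}

Let $A$ have state set $Q$, with $\abs Q=n$, and finite alphabet $\Sigma$.
We write $q\cdot w$ for the state reached from $q$ by reading $w$ from left
to right, $\varepsilon$ for the empty word, and
$Sw^{-1}=\{q\in Q:q\cdot w\in S\}$ for the preimage of $S\subseteq Q$.

Throughout, $a\in\Sigma$ is a letter such that the map $q\mapsto q\cdot a$
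has exactly one cycle.  Let $C$ be the set of states on this cycle, and put
\[
  m=\abs C,\qquad t=n-m,\qquad
  \ell=\min\{j\ge0:Q\cdot a^j=C\}.
\]
The number $\ell$ is the \emph{level}.  An $a$-path repeats no state before
it enters $C$, so $\ell\le t$.  Following~\cite{Zhu}, we call the letters
other than $a$ \emph{controls}.  The number of occurrences of controls in $w$
is denoted by $c(w)$.

The two results below are Theorems~2.3 and~2.4 of~\cite{Zhu}, except that the
first is stated there only for $\ell\ge1$.

\begin{theorem}[Extension within the cycle]\label{thm:extension}
Let $A$ be a synchronizing one-cluster automaton, with notation as above.
If $\varnothing\ne S\subsetneq C$, then some word $w$ with $\abs w\le n$
satisfies
\[
  \abs{S(wa^\ell)^{-1}\cap C}>\abs S.
\]
\end{theorem}

\begin{theorem}[Reset bound]\label{thm:reset}
Every synchronizing one-cluster automaton $A$ satisfies
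\[
  \rt(A)\le(m-1)(n-1)+m\ell\le(n-1)^2.
\]
\end{theorem}

Zhu also gives examples attaining the first inequality for every
$n\ge4$~\cite[Section~10]{Zhu}.  They are independent of the upper bound, and
we do not revisit them.

All vector spaces are over $\Q$.  Let $P_w$ be the $Q\times Q$ matrix whose
$(p,q)$ entry is $1$ if $p\cdot w=q$ and $0$ otherwise, so that
$P_{uv}=P_uP_v$.  Let $[S]$ be the characteristic row of $S$, let $\one$ be
the column of ones, and put $T=P_a$.  Then $P_w\one=\one$ and
$P_w[S]^{\mathsf T}=[Sw^{-1}]^{\mathsf T}$.

List the states in order of increasing distance to $C$ along $a$.  In this
order $T$ is block lower triangular.  Its diagonal blocks are the permutation
matrix of an $m$-cycle and a strictly lower triangular $t\times t$ matrix.
Therefore
\begin{equation}\label{eq:charpoly}
  \det(XI-T)=(X^m-1)X^t=X^n-X^t.
\end{equation}

For $S\subseteq C$, define the \emph{gain} of a word $w$ by
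\[
  f_S(w)=\abs{S(wa^\ell)^{-1}\cap C}-\abs S.
\]
Theorem~\ref{thm:extension} asks for a short word of positive gain.  In
matrix form,
\begin{equation}\label{eq:gain}
  f_S(w)=[C]P_wz_S,
  \qquad\text{where}\quad
  z_S=T^\ell[S]^{\mathsf T}-\frac{\abs S}{m}\one.
\end{equation}
Since $a$ permutes $C$, and since $a^{\ell+m}$ and $a^\ell$ act identically
on $Q$, we have
\begin{equation}\label{eq:invariance}
  f_S(\varepsilon)=0,\qquad f_S(aw)=f_S(w)=f_S(wa^m).
\end{equation}
If $y$ is a reset word, then $S(ya^\ell)^{-1}$ is $\varnothing$ or $Q$, so
$f_S(y)$ is $-\abs S$ or $m-\abs S$.  Thus
\begin{equation}\label{eq:nonzero}
  f_S(y)\ne0
  \qquad\text{for every reset word $y$ and every }
  \varnothing\ne S\subsetneq C.
\end{equation}

\begin{example}[Running example]\label{ex:running}
For illustration we borrow the automaton of~\cite[Example~2.5]{Zhu}:
\[
\begin{array}{c|ccccc}
q        &0&1&2&3&4\\ \hline
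q\cdot a &1&2&0&0&3\\
q\cdot b &0&3&1&4&1
\end{array}
\]
Here $C=\{0,1,2\}$, $n=5$, $m=3$, and $t=\ell=2$.  For $S=\{1,2\}$, the gain
of $w$ is the number of states of $C$ that $w$ sends into
$S(a^2)^{-1}=\{0,2,3\}$, minus $2$.
\end{example}

\section{The lowest-order identity}\label{sec:identity}

Two facts about expressions of the form $[C]P_wz$ are needed.  The first is
the standard ascending-chain lemma; compare~\cite[Lemma~6]{SteinbergPrime}.
It supplies a short word of nonzero gain, but says nothing about the sign.

\begin{lemma}[Ascending chain]\label{lem:chain}
Let $W$ be a space of columns.  If $[C]P_uW\ne\{0\}$ for some word $u$, then
this holds for some word $u$ with $\abs u\le n-\dim W$.
\end{lemma}

\begin{proof}
Put $W_j=\Span\{P_uz:\abs u\le j,\ z\in W\}$, and let $k$ be least with
$[C]W_k\ne\{0\}$.  Since $W_{j+1}=W_j+\sum_{g\in\Sigma}P_gW_j$, an equality
$W_j=W_{j+1}$ makes the chain constant from $j$ onward.  By the choice of
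$k$, this cannot happen for $j<k$.  Hence
$W=W_0\subsetneq W_1\subsetneq\cdots\subsetneq W_k$, and $\dim W+k\le n$.
\end{proof}

The second fact is the one that will determine the sign.

\begin{proposition}[Lowest-order identity]\label{prop:identity}
Let $S\subseteq C$ and $r\ge0$.  Suppose that $f_S(w)=0$ whenever
$\abs w\le n$ and $c(w)<r$.  Then
\begin{equation}\label{eq:identity}
  \sum_{\substack{\abs w=n\\ c(w)=r}}f_S(w)
  =\sum_{\substack{\abs w=t\\ c(w)=r}}f_S(w).
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be an indeterminate, and put
\[
  M=T+x\sum_{g\in\Sigma\setminus\{a\}}P_g,
  \qquad
  \det(XI-M)=\sum_{k=0}^n p_k(x)X^k,
  \qquad p_k\in\Q[x].
\]
Expanding the power gives $M^k=\sum_{\abs w=k}x^{c(w)}P_w$.  The
Cayley--Hamilton theorem over the field $\Q(x)$ says that
$\sum_kp_k(x)M^k=0$.  Multiplying by $[C]$ on the left and by $z_S$ on the
right, we obtain from \eqref{eq:gain} the polynomial identity
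\[
  \sum_{\abs w\le n}p_{\abs w}(x)\,x^{c(w)}f_S(w)=0.
\]
The words with $c(w)<r$ contribute nothing, by hypothesis.  We may therefore
divide by $x^r$ and set $x=0$, which leaves
\[
  \sum_{\substack{\abs w\le n\\ c(w)=r}}p_{\abs w}(0)\,f_S(w)=0.
\]
At $x=0$ the matrix $M$ is $T$.  So \eqref{eq:charpoly} gives $p_n(0)=1$,
$p_t(0)=-1$, and $p_k(0)=0$ for all other $k$.  This is \eqref{eq:identity}.
\end{proof}

\section{Proof of the extension theorem}\label{sec:extension}

We now cancel the right side of \eqref{eq:identity} against part of the left
side, and exhibit a nonzero term in what is left.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
By \eqref{eq:gain} and \eqref{eq:nonzero}, the column $z_S$ is nonzero and
Lemma~\ref{lem:chain} applies to the line it spans.  Hence some word of
length less than $n$ has nonzero gain.  Among the words of length at most $n$
with nonzero gain, let $r$ be the least number of controls, and let $u$ be a
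shortest one with $r$ controls.  By \eqref{eq:invariance}, $u$ is nonempty
and does not begin with $a$.

Let $B$ be the set of words of length $n$ that have $r$ controls and do not
begin with $a^m$.  The other words of length $n$ with $r$ controls are
precisely the words $a^mw$ with $\abs w=t$ and $c(w)=r$.  Since
$f_S(a^mw)=f_S(w)$, their gains add up to the right side of
\eqref{eq:identity}.  Proposition~\ref{prop:identity} applies by the
minimality of $r$, and it gives
\begin{equation}\label{eq:zero-sum}
  \sum_{w\in B}f_S(w)=0.
\end{equation}

Write $n-\abs u=i+jm$ with $0\le i<m$ and $j\ge0$.  The word $a^iua^{jm}$
belongs to $B$, and by \eqref{eq:invariance} its gain is $f_S(u)\ne0$.  So
the terms of \eqref{eq:zero-sum} are not all zero, and some $w\in B$ has
$f_S(w)>0$.
\end{proof}

\paragraph{The running example: the vanishing sum.}
In Example~\ref{ex:running}, take $S=\{1,2\}$.  A word with at most three
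controls and no factor $bbb$ maps $C$ onto $C$, $\{0,1,3\}$, or $\{0,3,4\}$,
and so has gain $0$.  Since $C\cdot bbb=\{0,1,4\}$, we get $r=3$ and $u=bbb$.
The set $B$ consists of the ten words of length five with three controls.
Those containing $bbb$ are $aabbb$, $abbba$, and $bbbaa$, with gains $-1$,
$0$, and $1$.  The first is the padded word $a^2u$, and the last is the word
that the theorem promises.

\section{Starting from a singleton}\label{sec:singleton}

The first extension can be made more cheaply, because we are free to choose
the singleton to be extended.  The argument is
Steinberg's~\cite[Claim~2]{SteinbergPrime}; see also
\cite[Proposition~7.1]{Zhu}.

\begin{proposition}[First extension]\label{prop:singleton}
If $A$ is synchronizing and $m\ge2$, then some word of length at most
$t+1+\ell$ sends two distinct states of $C$ to the same state.
\end{proposition}

\begin{proof}
Let $W=\Span\{z_{\{q\}}:q\in C\}$.  The space $W+\Q\one$ contains the
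characteristic columns of the $m$ sets $\{q\}(a^\ell)^{-1}$, $q\in C$.  These
sets are nonempty and pairwise disjoint, so $\dim W\ge m-1$.  By
\eqref{eq:nonzero} and Lemma~\ref{lem:chain}, there are a word $u$ with
$\abs u\le n-(m-1)=t+1$ and a state $q\in C$ with $f_{\{q\}}(u)\ne0$.  Thus
$ua^\ell$ maps $C$ into $C$, and $q$ does not have exactly one preimage in
$C$.  This map is not a bijection of $C$, so it is not injective.
\end{proof}

\section{Length count and proof of the reset bound}\label{sec:reset}

It remains to follow the first extension by at most $m-2$ applications of
Theorem~\ref{thm:extension}.

\begin{proof}[Proof of Theorem~\ref{thm:reset}]
If $m=1$, then $a^\ell$ resets $A$, which gives the first inequality.  Let
$m\ge2$.  We show by induction that for $2\le k\le m$ there is a word $y_k$
that sends at least $k$ states of $C$ to one state and satisfies
\[
  \abs{y_k}\le t+1+\ell+(k-2)(n+\ell).
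\]
Proposition~\ref{prop:singleton} provides $y_2$.  For $k<m$, choose a set
$S\subset C$ of $k$ states that $y_k$ sends to one state, and take $w$ from
Theorem~\ref{thm:extension}.  The word $wa^\ell$ sends at least $k+1$ states
of $C$ into $S$, so $y_{k+1}=wa^\ell y_k$ has the required properties.

Since $Q\cdot a^\ell=C$, the word $a^\ell y_m$ resets $A$.  Its length is at
most
\[
  \ell+(n-m+1+\ell)+(m-2)(n+\ell)=(m-1)(n-1)+m\ell.
\]

For every $m\ge1$, the second inequality of the theorem is equivalent to
$m\ell\le(n-1)t$.  If $t=0$, both sides are zero.  Otherwise $m\le n-1$, and
the inequality follows from $\ell\le t$.
\end{proof}

\section{Remarks on the cancellation}\label{sec:remarks}

First, deleting the initial letters $a$ from the words of $B$ does not change
their gains.  It turns \eqref{eq:zero-sum} into a sum over the words that
begin with a control, have $r$ controls, and have length between $t+1$ and
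$n$.  This window of $m$ consecutive lengths is the one in Zhu's annular
descent~\cite[Proposition~5.1]{Zhu} when the parameter $\kappa$ there equals
$t$.  In our proof its endpoints come from the two exponents in $X^n-X^t$.
Zhu's identity is finer, since it is vector-valued and fixes the sequence of
controls.  The extension theorem needs only the scalar sum
\eqref{eq:zero-sum}, and only for the least $r$ at which a nonzero gain
occurs.  This is why no filtration has to be generated or shown to stabilize.

Second, the trees that $a$ attaches to $C$ affect
Proposition~\ref{prop:identity} only through the factor $X^t$ in
\eqref{eq:charpoly}.  Their shape, and hence the Jordan structure of $T$,
plays no role, and the factor $X^m-1$ is never split.

Third, in the circular case we have $t=\ell=0$.  The right side of
\eqref{eq:identity} is then zero, and \eqref{eq:zero-sum} runs over all words
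of length $n$ with $r$ controls.  It takes the place of Dubuc's
relation~\cite[Lemma~4.4]{Dubuc}, and Theorem~\ref{thm:reset} becomes Dubuc's
bound $(n-1)^2$.

\begin{thebibliography}{99}

\bibitem{BBP}
M.-P. B\'eal, M.~V. Berlinkov, and D.~Perrin.
A quadratic upper bound on the size of a synchronizing word in one-cluster
automata.
\emph{Internat. J. Found. Comput. Sci.}, 22:277--288, 2011.

\bibitem{BS}
M.~V. Berlinkov and M.~Szyku\l a.
Algebraic synchronization criterion and computing reset words.
\emph{Inform. Sci.}, 369:718--730, 2016.

\bibitem{CD}
A.~Carpi and F.~D'Alessandro.
Independent sets of words and the synchronization problem.
\emph{Adv. in Appl. Math.}, 50:339--355, 2013.

\bibitem{Cerny}
J.~\v{C}ern\'y.
Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi.
\emph{Mat.-Fyz. \v{C}asopis SAV}, 14:208--216, 1964.

\bibitem{Dubuc}
L.~Dubuc.
Sur les automates circulaires et la conjecture de \v{C}ern\'y.
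\emph{RAIRO Inform. Th\'eor. Appl.}, 32:21--34, 1998.

\bibitem{Kari}
J.~Kari.
Synchronizing finite automata on Eulerian digraphs.
\emph{Theoret. Comput. Sci.}, 295:223--232, 2003.

\bibitem{KKS}
A.~Kisielewicz, J.~Kowalski, and M.~Szyku\l a.
Experiments with synchronizing automata.
In \emph{CIAA 2016}, LNCS 9705, pages 176--188. Springer, 2016.
arXiv:1607.04025.

\bibitem{Pin}
J.-\'E. Pin.
Sur un cas particulier de la conjecture de \v{C}ern\'y.
In \emph{ICALP 1978}, LNCS 62, pages 345--352. Springer, 1978.

\bibitem{SteinbergAveraging}
B.~Steinberg.
The averaging trick and the \v{C}ern\'y conjecture.
\emph{Internat. J. Found. Comput. Sci.}, 22:1697--1706, 2011.

\bibitem{SteinbergPrime}
B.~Steinberg.
The \v{C}ern\'y conjecture for one-cluster automata with prime length cycle.
\emph{Theoret. Comput. Sci.}, 412:5487--5491, 2011.

\bibitem{Szykula}
M.~Szyku\l a.
Synchronizing automata: open problems.
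\emph{EPTCS}, 451:33--47, 2026. arXiv:2608.24245.

\bibitem{Volkov}
M.~V. Volkov.
Synchronization of finite automata.
\emph{Russian Math. Surveys}, 77:819--891, 2022.

\bibitem{Zhu}
Y.~Zhu.
The \v{C}ern\'y conjecture for one-cluster automata via annular spectral
descent.
arXiv:2607.19675, 2026.

\end{thebibliography}

\end{document}
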